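\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\DynFO}{\textsc{DynFO}}
\newcommand{\stReach}{\textsc{$s$-$t$-Reach}}
\newcommand{\Str}{\mathcal{S}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Cnt}{\mathrm{Cnt}}
\newcommand{\nin}{\mathrm{in}}
\newcommand{\nout}{\mathrm{out}}

\begin{document}

\title{On the dynamic complexity of Reachability\\ with definable auxiliary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reachability query is studied for dynamic programs that start from an arbitrary unordered graph and whose initial auxiliary relations are defined by formulas.

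It is shown that first-order updates cannot maintain directed reachability, whatever the arity of the auxiliary relations, if these are initialized in transitive closure logic or in stratified Datalog. This remains true when counting and aggregation are allowed in the updates and between the strata of the initialization. The bound is optimal: after a constant number of edge deletions, quantifier rank $\Omega(\log n)$ is needed, as much as for recomputation from scratch.

Lower bounds are also obtained for updates by circuits and for undirected connectivity under node failures. Finally, it is shown that the theorem for counting updates fails if the initialization is merely required to be permutation-invariant.
\end{abstract}

\section{Introduction}\label{sec:intro}

A database system that has to keep the answer to a recursive query up to date can store additional views for this purpose. Ideally, recursion is needed only once, when the views are first computed, and all later changes are handled by non-recursive queries. This article asks whether views that achieve this exist for the transitive closure of a directed graph.

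The question belongs to the dynamic complexity framework of Patnaik and Immerman \cite{PI97} and of Dong and Su \cite{DS95}. There, a program keeps auxiliary relations and redefines them by first-order formulas whenever a tuple is inserted or deleted. The queries that can be maintained like this form the class \DynFO. Datta, Kulkarni, Mukherjee, Schwentick and Zeume \cite{DKMSZ18} proved that Reachability is in \DynFO. Their auxiliary relations are not views of the graph, however. They encode linear algebra over a numbering of the nodes, and the numbering is taken from the history of insertions.

Gr\"adel and Siebertz \cite{GS12} introduced a setting without this resource. A program starts from an arbitrary unordered graph, and its initial auxiliary relations are defined in a logic. Reachability remains maintainable in this setting on acyclic graphs, with an initialization in transitive closure logic (FO+TC). It also remains maintainable on undirected graphs, with the help of distances \cite{GS12}.

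For general directed graphs, Zeume and Schwentick \cite{ZS15} proved that \emph{quantifier-free} updates do not suffice under any permutation-invariant initialization. They pointed out that their argument breaks down for first-order updates. They also noted that the natural candidates for hard instances, graphs with many layers, are ruled out by the FO+TC-initialized program for acyclic graphs. To our knowledge, it has remained open whether such a program exists for all directed graphs.

\paragraph{Contributions}
We show that it does not. Our main result is the following (Corollary~\ref{cor:main}).
\begin{quote}
\emph{Reachability cannot be maintained by first-order updates, with auxiliary relations of any arity, if the initialization is definable in FO+TC or in stratified Datalog.}
\end{quote}
The initialization may nest recursion, negation and aggregation to any fixed depth, and the updates may use counting, aggregation and arbitrary arithmetic. The counterexample consists of a constant number of deletions. It follows that no collection of stratified views makes the transitive closure maintainable without recursion. As far as we know, this is the first lower bound for Reachability against full first-order updates that places no restriction on the arity or density of the auxiliary relations and lets the initialization define the query itself.

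The proof rests on a hiding theorem (Theorem~\ref{thm:hiding}). Given a stratified initialization, every graph $G$ can be embedded in a polynomially larger graph on which the initialization sees only single edges of $G$ and the size of $G$. Yet a constant number of deletions uncovers the reachability relation of $G$. Maintenance is therefore as hard as recomputation. This gives a tight bound of $\Theta(\log n)$ on the quantifier rank. It also gives lower bounds for updates by circuits, which have access to an order on the nodes. For undirected connectivity it separates node failures from edge deletions.

We do not settle the question for least fixed-point logic or for all invariant initializations. We do show that the restriction on the initialization cannot simply be dropped: for the counting updates that our proof covers, there is an invariant initialization from which Reachability can be maintained.

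\paragraph{Related Work}
Earlier lower bounds for Reachability against first-order or SQL updates assume that the auxiliary relations are absent, unary or of small degree \cite{DLW95,DS98,DLW03}. They need no definability assumption and are incomparable with ours. The lower bounds of \cite{GS12} concern equal cardinality and tree isomorphism. With history-dependent data or with path counts, updates that can count do maintain Reachability \cite{LW97,Hesse03}.

Starting from a graph with an uninformative transitive closure is an old idea in this area \cite{DLW95}. Dahlhaus \cite{Dahlhaus87} and Kolaitis \cite{Kolaitis91} separated stratified programs from fixed-point logic by means of structures on which each stratum achieves little; see also \cite{GM96}. We follow the same plan, but need structures in which the hidden information is uncovered by a few deletions. The two halves of our key lemma are strategies for the existential pebble game of Kolaitis and Vardi \cite{KV95} and for Hella's bijective game \cite{Hella96}. Treating aggregation by infinitary counting formulas is due to \cite{Libkin00,HLNW01}.

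\paragraph{Outline}
Sections~\ref{sec:prelim} and~\ref{sec:setting} define the logics and the dynamic setting. Section~\ref{sec:reach} proves the hiding theorem and the main result. Circuits are treated in Section~\ref{sec:circuits} and other queries in Section~\ref{sec:other}. Section~\ref{sec:invariant} concerns invariant initializations.

\section{Preliminaries}\label{sec:prelim}

A \emph{graph} $G=(V,E)$ is finite and directed, and may have loops. An \emph{$s$-$t$-graph} has two distinguished nodes, and \stReach{} asks whether $t$ is reachable from $s$. We write $G-F$ for the result of deleting a set $F$ of edges or nodes. Two graphs are \emph{equinumerous} if they have the same number of nodes and the same number of edges. The \emph{atomic type} of a tuple of nodes records the equalities and edges among its components.

Boolean combinations may use infinite conjunctions and disjunctions, but every formula has finitely many free variables. The formula $\exists^{\ge m}\vec y\,\varphi$ says that at least $m$ tuples $\vec y$ satisfy $\varphi$. The tuple $\vec y$ may be empty.

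A \emph{counting formula} is built from atoms by Boolean combinations and quantifiers $\exists^{\ge m}y$ over single variables. Its \emph{rank} is the nesting depth of quantifiers, which we require to be bounded. A first-order formula is a counting formula, and its rank is its quantifier rank.

Counting formulas model non-recursive queries. To model recursion, let $\Phi$ be a set of formulas and define
\begin{itemize}
\item $\Rec(\Phi)$ as the closure of $\Phi$ under arbitrary conjunctions, arbitrary disjunctions and existential quantification, with no bound on the nesting;
\item $\Cnt(\Phi)$ as the set of formulas $\exists^{\ge m}\vec y\,\varphi$ with $\varphi\in\Phi$.
\end{itemize}

\begin{definition}[Strata]
The set $\Str_0$ consists of the Boolean combinations of atoms $E(x,y)$ and $x=y$. The set $\Str_{j+1}$ consists of the Boolean combinations of formulas from $\Rec(\Str_j)\cup\Cnt(\Str_j)$.
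\end{definition}

A formula has \emph{width $v$} if each of its subformulas has at most $v$ free variables. For this purpose, the variables bound by a quantifier always count as free in its scope. Substituting formulas of width $v$ for the atoms of a formula of width $v$ yields a formula of width $v$.

\section{Dynamic Programs and Their Initialization}\label{sec:setting}

We use the framework of \cite{GS12,ZS15}. A \emph{state} is an $s$-$t$-graph together with auxiliary relations on its nodes. One of these is a $0$-ary relation $Q$.

\begin{definition}[Dynamic program]
A \emph{dynamic program} consists of an \emph{initialization}, which assigns auxiliary relations to every $s$-$t$-graph, and of an \emph{update formula} $\phi^R_\delta(a,b;\vec x)$ for every auxiliary symbol $R$ and every $\delta\in\{\textsc{ins},\textsc{del}\}$. When the edge $(a,b)$ is inserted or deleted, $R$ becomes the set of tuples that satisfy the respective formula in the old state. The program \emph{maintains} \stReach{} if $Q$ gives the correct answer for every initial graph and after every sequence of modifications.
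\end{definition}

In a \DynFO-program there are finitely many auxiliary symbols and the update formulas are first-order. In a \emph{counting program} there may be infinitely many symbols, and the update formulas are counting formulas with a common bound on their rank. Infinitely many symbols let us represent numbers: a view $R(\vec x,\vec r)$ with numeric columns $\vec r$ is the family of relations $R_{\vec r}(\vec x)$.

\begin{definition}[Stratified initialization]
An initialization is \emph{stratified} if there are $j$ and $v$ such that every auxiliary relation $R$ is defined, on all $s$-$t$-graphs, by a formula $\varphi_R(\vec x,s,t)\in\Str_j$ of width $v$. Here $s$ and $t$ are treated as free variables.
\end{definition}

\begin{example}
Let $\rho_0(x,y)$ be $x=y$, and let $\rho_{i+1}(x,y)$ be $\exists z\,(E(x,z)\wedge\rho_i(z,y))$. Reachability is defined by $\bigvee_i\rho_i$, which lies in $\Str_1$ and has width $3$. More generally, every relation that depends only on the pairwise distances of its arguments is a Boolean combination of the $\rho_i$, and thus lies in $\Str_1$.
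\end{example}

The next proposition combines standard translations \cite{KV95,HLNW01}.

\begin{proposition}\label{prop:languages}
Initializations definable in FO+TC or in stratified Datalog are stratified. This remains true if numeric columns and arithmetic are allowed, and if grouping and aggregation may be applied between the strata.
\end{proposition}

\begin{proof}
Suppose that some relations are defined by $\Str_j$-formulas of bounded width. We show that one further operation yields $\Str_{j+1}$-formulas of bounded width. This is clear for Boolean operations and for a single first-order quantifier.

Consider a Datalog program whose rules may use the given relations and their negations. The TC operator is a special case. Stage $0$ of its evaluation is defined by the empty disjunction. Stage $i+1$ is defined by the disjunction of the existentially quantified rule bodies, with the formulas for stage $i$ substituted for the recursive atoms. A rule with numeric variables is read as the disjunction of those of its instances that satisfy its arithmetic conditions. The fixed point is the disjunction of all stages. These formulas lie in $\Rec(\Str_j)$. Their width is at most the maximum of the previous width and the number of node variables in a rule.

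Finally, consider an aggregate over the group of rows $(\vec y,\vec r)$ with $R_{\vec r}(\vec x,\vec y)$. Its value depends only on how many $\vec y$ there are for each $\vec r$. The statement that it takes a given value is therefore a Boolean combination of the formulas $\exists^{\ge m}\vec y\,R_{\vec r}(\vec x,\vec y)$.
\end{proof}

Tuples can be counted one component at a time. For example, the number of pairs $(y,z)$ satisfying a formula is determined by how many $y$ have exactly $i$ partners $z$, for each $i$. Hence the last paragraph of the proof also shows that non-recursive updates with aggregation and arithmetic give counting programs.

\section{Lower Bounds for Dynamic Reachability}\label{sec:reach}

In this section we prove the following theorem.

\begin{theorem}\label{thm:main}
For every stratified initialization there are constants $k$ and $C$ with the following property. For every $r\ge1$ there are a graph $K$ with at most $C^r$ nodes, nodes $s,t,t'$ and a set $F$ of $k$ edges such that
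\begin{enumerate}
\item[(a)] in $K-F$, the node $t$ is reachable from $s$ and the node $t'$ is not;
\item[(b)] the initial states for $(K,s,t)$ and $(K,s,t')$ satisfy the same counting formulas of rank at most $r$, with the endpoints of the edges in $F$ as parameters.
\end{enumerate}
\end{theorem}

Thus rank $\Omega(\log n)$ is needed to answer the query after $k$ deletions from a graph with at most $n$ nodes. By repeated squaring, rank $O(\log n)$ suffices without any auxiliary data.

\begin{corollary}\label{cor:main}
No counting program with a stratified initialization maintains \stReach, even under deletions only. In particular, no \DynFO-program with an initialization definable in FO+TC or in stratified Datalog does.
\end{corollary}

\begin{proof}
Let $c\ge1$ bound the rank of the update formulas, and let $k$ be as in Theorem~\ref{thm:main}. Substituting the update formulas into each other gives a formula of rank at most $ck$ that defines, in the initial state, the value of $Q$ after $k$ deletions. Its parameters are the endpoints of the deleted edges. Apply the theorem with some $r>ck$. After the deletion of $F$, the program gives the same answer for $t$ and for $t'$, and one of these answers is wrong.
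\end{proof}

The corollary also applies to programs that start from the empty graph, provided that their auxiliary relations are at all times the values of fixed stratified views. Every graph can be reached by insertions, so the views can serve as the initialization.

The idea of the proof is as follows. Add \emph{hubs} to a graph, that is, nodes with edges to and from all nodes. An existential formula can then always use a hub as its witness, so one recursion learns nothing about the long paths of the original graph. If all nodes are split in two, a single deletion disables a hub. The next stratum can recognize the hubs and avoid them. We therefore apply the construction again, to its own result, once for each stratum. To defeat counting as well, we connect every pair of nodes by a long path and record only in its middle whether the pair is an edge.

\subsection{Hiding a Graph from One Stratum}

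Our constructions are quantifier-free interpretations of a simple kind. Fix a finite set of \emph{shapes} $\sigma$, each with an arity. An \emph{expression} over a graph $G$ is a term $\sigma(\vec u)$, where $\vec u$ is a tuple of nodes of $G$ of the right length. Its components are the \emph{arguments} of the expression. For a tuple of expressions we write $\vec\sigma(\vec u)$, where $\vec u$ is the concatenation of all arguments. Tuples $\vec\sigma(\vec u)$ over $G$ and $\vec\sigma(\vec u')$ over $G'$, with the same shapes, are \emph{similar} if $\vec u$ and $\vec u'$ have the same atomic type.

\begin{definition}[Blow-up]
A \emph{blow-up} $\Delta$ has a finite set of shapes and assigns to every graph $G$ a graph $\Delta(G)$ whose nodes are all expressions over $G$. Similar pairs of nodes must agree on whether they form an edge.
\end{definition}

Similar tuples have the same atomic type in $\Delta(G)$ and $\Delta(G')$. It follows that a composition of blow-ups is a blow-up, with nested terms as its shapes.

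We now define a blow-up $\Gamma_v$ for each $v\ge1$. Let $\ell=v+1$, and let $H$ be a fixed set of $2v$ new elements, the \emph{hubs}. For $G=(V,E)$ let
\[
U=V\cup H \qquad\text{and}\qquad E^+=E\cup(H\times U)\cup(U\times H).
\]
The graph $\Gamma_v(G)$ consists of
\begin{itemize}
\item an edge $\nin(u)\to\nout(u)$ for every $u\in U$, and
\item a \emph{wire} for every pair $e=(u,w)\in U^2$, which is the path
\[
\nout(u)\to[-\ell,e]\to\dots\to[-1,e]\to[0,e]\to[1,e]\to\dots\to[\ell,e]\to\nin(w).
\]
If $e\notin E^+$, the two edges at $[0,e]$ are omitted. The node $[0,e]$ is then isolated, and we call it \emph{loose}.
\end{itemize}
The \emph{kind} of a node is $\nin$, $\nout$ or its number in $\{-\ell,\dots,\ell\}$. Its \emph{entries} are the one or two elements of $U$ that occur in it. Its shape is obtained by replacing the entries from $V$ by placeholders, and those entries are its arguments. Hence $\Gamma_v$ is a blow-up whose shapes have arity at most $2$. The graph $\Gamma_v(G)$ has $|U|+2\ell|U|^2+2|E^+|$ edges, so $\Gamma_v$ maps equinumerous graphs to equinumerous graphs. We will use the following observation twice.
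\begin{itemize}
\item[$(*)$] For two nodes that are not loose, equality and the edge relation depend only on their kinds and on the equalities among their entries.
\end{itemize}

\begin{lemma}\label{lem:one}
Let $G$ and $G'$ be equinumerous. Similar tuples $\vec a$ of $\Gamma_v(G)$ and $\vec a'$ of $\Gamma_v(G')$ satisfy the same $\Str_1$-formulas of width $v$.
\end{lemma}

\begin{proof}
We mark the objects belonging to $G'$ by primes. Let $S_0\subseteq U$ be the set of entries of $\vec a$, and let $f_0$ send each entry to the corresponding entry of $\vec a'$. By similarity, $f_0$ is well defined and injective. Moreover, a pair over $S_0$ lies in $E^+$ if and only if its image lies in $E'^+$. As the graphs are equinumerous, we can choose
\begin{itemize}
\item a bijection $\pi\colon U\to U'$ that extends $f_0$, and
\item a bijection $\tau\colon U^2\to U'^2$ that extends $f_0\times f_0$ and maps $E^+$ onto $E'^+$.
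\end{itemize}
Outside $S_0$ the two bijections need not be related. Subtuples of similar tuples are similar, so it suffices to treat formulas from $\Rec(\Str_0)$ and from $\Cnt(\Str_0)$, with $\vec a$ assigned to exactly their free variables.

\medskip\noindent\emph{Recursion.}
Call an injection $f$ from a set $S\subseteq U$ into $U'$ \emph{good} if it maps every pair in $E^+\cap S^2$ to a pair in $E'^+$. A good $f$ induces a partial map $f^*$ on nodes. A loose node $[0,e]$ is sent to $[0,\tau(e)]$. For any other node whose entries lie in $S$, we apply $f$ to the entries. Loose nodes are mapped injectively to loose nodes. Because $f$ is good, no other node is mapped to a loose node. Loose nodes are isolated, so by $(*)$ the map $f^*$ preserves atomic types.

We claim that for every $\varphi\in\Rec(\Str_0)$ of width $v$, every good $f$ and every assignment $\vec c$ of the free variables of $\varphi$ within the domain of $f^*$,
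\[
\Gamma_v(G)\models\varphi(\vec c)\quad\text{implies}\quad\Gamma_v(G')\models\varphi(f^*(\vec c)).
\]
The proof is by induction on $\varphi$. We have just seen the claim for $\Str_0$, and it passes to conjunctions and disjunctions. Let $\varphi=\exists y\,\psi$, and let $b$ be a witness for $y$. The tuple $\vec c$ has at most $v-1$ components. Restrict $f$ to the entries of those components that are not loose. This does not change $f^*(\vec c)$. The image of $f$ now has at most $2v-2$ elements, so it misses two hubs. Extend $f$ by sending the entries of $b$ on which it is undefined to distinct unused hubs. The extension $g$ is good, since every pair that contains a hub lies in $E'^+$. By induction, $g^*(b)$ is a witness for $\varphi(f^*(\vec c))$. This proves the claim.

Now $f_0$ is good and $f_0^*(\vec a)=\vec a'$. Hence $\varphi(\vec a)$ implies $\varphi(\vec a')$. The converse follows by exchanging $G$ and $G'$.

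\medskip\noindent\emph{Counting.}
Let $\varphi=\exists^{\ge m}\vec y\,\psi$ with $\psi\in\Str_0$, so that $|\vec a|+|\vec y|\le v$. We give a bijection $\vec b\mapsto\vec b'$ between the $|\vec y|$-tuples of the two graphs such that $(\vec a,\vec b)$ and $(\vec a',\vec b')$ always have the same atomic type.

The \emph{height} of a node $[p,e]$ is $|p|$, and the height of $\nin(u)$ and $\nout(u)$ is $\ell+1$. The endpoints of an edge differ in height by at most one. For $1\le q\le\ell$ define $\beta_q$ as follows. A node $[p,e]$ of height less than $q$ is sent to $[p,\tau(e)]$. For all other nodes, $\pi$ is applied to the entries. Each $\beta_q$ is a bijection between the node sets, preserves heights, and maps $\vec a$ to $\vec a'$.

Given $\vec b$, let $q$ be the least number in $\{1,\dots,\ell\}$ that is not the height of a component of $(\vec a,\vec b)$. It exists because $\ell>v$. Put $\vec b'=\beta_q(\vec b)$. Since $q$ depends only on the heights in $\vec b$, and these are preserved, the map $\vec b\mapsto\vec b'$ is a bijection.

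Consider two components of $(\vec a,\vec b)$. There are three cases.
\begin{itemize}
\item Both heights exceed $q$. Then neither node is loose, and $\pi$ preserves their atomic type by $(*)$.
\item Both heights are less than $q$. The atomic type of $([p_1,e_1],[p_2,e_2])$ depends only on $p_1$, on $p_2$, on whether $e_1=e_2$ and on whether $e_1\in E^+$. It is therefore preserved by $\tau$.
\item The heights lie on different sides of $q$. Then they differ by at least two. The nodes are distinct and non-adjacent, and so are their images.
\end{itemize}
Thus $\psi$ has equally many solutions over $\vec a$ and over $\vec a'$.
\end{proof}

The lemma says that the innermost stratum of a formula is spent on undoing $\Gamma_v$. The remaining strata can be translated one for one.

\begin{lemma}\label{lem:peel}
Let $\mathcal G$ be a class of pairwise equinumerous graphs, and let $j\ge0$. For every formula $\varphi(\vec x)\in\Str_{j+1}$ of width $v$ and every choice $\vec\sigma$ of shapes for $\vec x$, there is a formula $\varphi^{\vec\sigma}\in\Str_j$ of width $2v$ such that
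\[
\Gamma_v(G)\models\varphi(\vec\sigma(\vec u))\quad\text{if and only if}\quad G\models\varphi^{\vec\sigma}(\vec u),
\]
for all $G\in\mathcal G$ and all $\vec u$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, Lemma~\ref{lem:one} shows that the left-hand side depends only on the atomic type of $\vec u$. We let $\varphi^{\vec\sigma}$ be the disjunction of the types for which it holds.

Let $j\ge1$. By induction, $\Str_j$-formulas have translations in $\Str_{j-1}$. We extend the translation so that it commutes with Boolean operations, and we put
\begin{align*}
(\exists y\,\psi)^{\vec\sigma}&=\bigvee_{\eta}\exists\vec z\;\psi^{\vec\sigma,\eta},\\
(\exists^{\ge m}\vec y\,\psi)^{\vec\sigma}&=\bigvee_{(m_{\vec\eta})}\ \bigwedge_{\vec\eta}\exists^{\ge m_{\vec\eta}}\vec z\;\psi^{\vec\sigma,\vec\eta}.
\end{align*}
Here $\eta$ and $\vec\eta$ range over the choices of shapes for the quantified variables, and $\vec z$ stands for their arguments. The second disjunction ranges over all families of natural numbers $m_{\vec\eta}$ with sum $m$.

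Both rules are correct, because every node has a unique shape and unique arguments. The first rule takes $\Rec(\Str_j)$ into $\Rec(\Str_{j-1})$. The second takes $\Cnt(\Str_j)$ to Boolean combinations over $\Cnt(\Str_{j-1})$. Hence $\varphi^{\vec\sigma}\in\Str_j$. Each variable is replaced by at most two variables, so the translation has width $2v$.
\end{proof}

\subsection{Hiding a Graph from All Strata}

A node of $\Delta(G)$ is \emph{fixed} if its shape has arity $0$. Fixed nodes do not depend on $G$.

\begin{theorem}[Hiding theorem]\label{thm:hiding}
For all $j\ge0$ and $v\ge1$ there are a blow-up $\Delta$ with shapes of arity at most $2^j$, a unary shape $u\mapsto\hat u$, and a set $F$ of $2v(2^j-1)$ pairs of fixed nodes, such that the following hold.
\begin{enumerate}
\item[(a)] For every graph $G$, the pairs in $F$ are edges of $\Delta(G)$. A node $w$ is reachable from $u$ in $G$ if and only if $\hat w$ is reachable from $\hat u$ in $\Delta(G)-F$.
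\item[(b)] If $G$ and $G'$ are equinumerous, then so are $\Delta(G)$ and $\Delta(G')$, and similar tuples of these two graphs satisfy the same $\Str_j$-formulas of width $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $j$, for all $v$ at once. For $j=0$, take the identity and $F=\emptyset$.

For $j+1$ and $v$, let $\Delta_0$, $u\mapsto\tilde u$ and $F_0$ be given by the induction hypothesis for $j$ and $2v$. Define $\Delta(G)=\Gamma_v(\Delta_0(G))$ and $\hat u=\nin(\tilde u)$, and let
\[
F=\{(\nin(h),\nout(h))\mid h\in H\}\ \cup\ \{([0,e],[1,e])\mid e\in F_0\}.
\]
The shapes of $\Delta$ have arity at most $2^{j+1}$. The pairs in $F$ are edges between fixed nodes, and there are $2v+4v(2^j-1)=2v(2^{j+1}-1)$ of them.

For (a), consider a path in $\Delta(G)-F$ between the $\nin$-nodes of two nodes of $\Delta_0(G)$. It gets from one node $\nin(a)$ to the next node $\nin(b)$ by passing through $\nout(a)$ and the whole wire of $(a,b)$. It visits no $\nin(h)$ with $h\in H$, since these nodes have no outgoing edge left. For nodes $a,b$ of $\Delta_0(G)$, the wire of $(a,b)$ is intact exactly if $(a,b)$ is an edge of $\Delta_0(G)-F_0$. Hence these paths correspond to the paths of $\Delta_0(G)-F_0$, and (a) follows from the induction hypothesis.

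For (b), the graphs $K=\Delta_0(G)$ and $K'=\Delta_0(G')$ are equinumerous by induction. Therefore $\Gamma_v(K)$ and $\Gamma_v(K')$ are equinumerous as well. Two tuples that are similar with respect to $\Delta$ have the form $\vec\sigma(\vec b)$ and $\vec\sigma(\vec b')$. Here $\vec\sigma$ consists of shapes of $\Gamma_v$, and the tuples $\vec b$ of $K$ and $\vec b'$ of $K'$ are similar with respect to $\Delta_0$.

Let $\varphi\in\Str_{j+1}$ have width $v$, and apply Lemma~\ref{lem:peel} with $\mathcal G=\{K,K'\}$. The formula $\varphi^{\vec\sigma}$ lies in $\Str_j$ and has width $2v$. By induction it does not distinguish $\vec b$ from $\vec b'$. Hence $\varphi$ does not distinguish $\vec\sigma(\vec b)$ from $\vec\sigma(\vec b')$.
\end{proof}

\subsection{The Lower Bound}

It remains to hide two long paths. The set $F$ does not depend on their length, so we can choose the length after the number of deletions is known.

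\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the initialization be given by $\Str_j$-formulas $\varphi_R(\vec x,s,t)$ of width $v$. Take $\Delta$ and $F$ from Theorem~\ref{thm:hiding}. Put $k=|F|$, $d=2^j$ and $L=(d+1)^r+1$.

Let $G$ have the node set $\{0,1\}\times\{0,\dots,L\}$, with edges in both directions between $(i,p)$ and $(i,p+1)$. We call $p$ the \emph{position} of $(i,p)$. Define
\[
K=\Delta(G),\qquad s=\widehat{(0,0)},\qquad t=\widehat{(0,L)},\qquad t'=\widehat{(1,L)}.
\]
The graph $K$ has $O(L^d)$ nodes, which is at most $C^r$ for a constant $C$. Statement (a) follows from Theorem~\ref{thm:hiding}(a).

For (b), expand $K$ to a structure $\mathcal K$ by the relations
\[
R^*=\{(\vec a,b,c)\mid K\models\varphi_R(\vec a,b,c)\}.
\]
Replace every atom $R(\vec x)$ by $R^*(\vec x,s,t)$, and regard $s$ and $t$ as variables. This turns a formula about an initial state into a formula about $\mathcal K$ of the same rank.

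For a position $q$, let $\gamma_q$ exchange $(0,p)$ and $(1,p)$ for all $p>q$, and fix the other nodes of $G$. It acts on the nodes of $K$ through their arguments. A tuple $\vec a$ of $K$ \emph{avoids} a set of positions if none of its arguments has a position in the set. If $\vec a$ avoids $\{q\}$, then $\gamma_q$ preserves the atomic type of its arguments, so $\vec a$ and $\gamma_q(\vec a)$ are similar. If $\vec a$ avoids an interval $I$, then $\gamma_q(\vec a)$ is the same for all $q\in I$.

\medskip\noindent\emph{Claim.} Suppose that $\vec a$ avoids an interval $I$ of $(d+1)^i$ positions, and let $q\in I$. Then $\vec a$ and $\gamma_q(\vec a)$ satisfy the same counting formulas of rank at most $i$ in $\mathcal K$.

\medskip
For $i=0$, the claim follows from Theorem~\ref{thm:hiding}(b), since all relations of $\mathcal K$ are defined by $\Str_j$-formulas of width $v$ or are the edge relation itself.

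For $i>0$ it suffices to consider a formula $\exists^{\ge m}y\,\psi$, with $\psi$ of rank at most $i-1$. Divide $I$ into $d+1$ intervals of $(d+1)^{i-1}$ positions. A node $b$ has at most $d$ arguments, so it avoids one of these intervals. Let $q(b)$ be the least position of the first interval that $b$ avoids, and put $b'=\gamma_{q(b)}(b)$. The arguments of $b$ and $b'$ have the same positions. Hence $q(b')=q(b)$, and $b\mapsto b'$ is an involution on the nodes of $K$. By induction, $\psi$ holds for $(\vec a,b)$ if and only if it holds for
\[
\gamma_{q(b)}(\vec a,b)=(\gamma_q(\vec a),b').
\]
So $\psi$ has equally many solutions over $\vec a$ and over $\gamma_q(\vec a)$. This proves the claim.

Finally, let $\vec a$ consist of $s$, $t$ and the endpoints of the edges in $F$. It avoids the interval $\{1,\dots,L-1\}$, which has $(d+1)^r$ positions. The map $\gamma_1$ sends $t$ to $t'$ and leaves the other components of $\vec a$ unchanged. The claim for $i=r$ now gives (b).
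\end{proof}

\section{Lower Bounds for Updates by Circuits}\label{sec:circuits}

So far, the updates had no access to an order on the nodes. The hiding theorem needs this restriction only for the initialization.

A \emph{circuit program} has finitely many auxiliary symbols and a Boolean circuit $C_N$ for every $N$. The circuit reads the bit tables of a state with node set $\{1,\dots,N\}$ together with a modification, and it outputs the next state. No uniformity is assumed. First-order updates with arbitrary built-in relations, such as order and arithmetic, are a special case.

\begin{theorem}\label{thm:circuits}
Suppose that a circuit program with a stratified initialization maintains \stReach{} under deletions. Then there are a constant $k$ and a polynomial $N(n)$ with the following property. Reachability in graphs with $n$ nodes is decided from scratch by a circuit of constant depth and bounded fan-in, followed by $k$ copies of $C_{N(n)}$ in series.
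\end{theorem}

\begin{proof}
Take $\Delta$ and $F$ from Theorem~\ref{thm:hiding} for the parameters of the initialization, and let $k=|F|$. We are given a graph $G$ on $\{1,\dots,n\}$ and have to decide whether $n$ is reachable from $1$.

Let $G^*$ be the disjoint union of $G$ and its complement, where the complement is taken with respect to all $n^2$ pairs. Whatever $G$ is, $G^*$ has $2n$ nodes and $n^2$ edges. The node set of $\Delta(G^*)$ depends only on $n$, and its size is a polynomial $N(n)$. Fix a numbering of it.

Consider the initial state for $\Delta(G^*)$ with $s=\hat 1$ and $t=\hat n$. By Theorem~\ref{thm:hiding}(b), each bit of this state is determined by the atomic type in $G^*$ of a fixed tuple of bounded length. It is therefore a function of a bounded number of input bits. Compute these bits, and apply $C_{N(n)}$ once for the deletion of each edge in $F$. By Theorem~\ref{thm:hiding}(a), the resulting bit $Q$ is the answer.
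\end{proof}

\begin{corollary}
With a stratified initialization, \stReach{} cannot be maintained by circuits of polynomial size and unbounded fan-in that have
\begin{enumerate}
\item[(a)] $\wedge$-, $\vee$- and $\neg$-gates and depth $o(\log N/\log\log N)$, or
\item[(b)] these gates and modulo-$p$ gates, for a fixed prime $p$, and constant depth.
\end{enumerate}
It can be maintained by $\mathrm{TC}^0$-circuits only if $\mathrm{NL}$ is contained in non-uniform $\mathrm{TC}^0$.
\end{corollary}

\begin{proof}
Whether the number of ones in a string is divisible by $q$ is a reachability question in a layered graph of width $q$, each of whose edges depends on one input bit. Polynomial-size circuits for parity over $\wedge$, $\vee$ and $\neg$ need depth $\Omega(\log n/\log\log n)$ \cite{Hastad86}. For distinct primes $p$ and $q$, divisibility by $q$ has no circuits as in (b) \cite{Smolensky87}. Reachability is complete for $\mathrm{NL}$ under projections. All three statements now follow from Theorem~\ref{thm:circuits}.
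\end{proof}

\section{Lower Bounds for Other Dynamic Queries}\label{sec:other}

Undirected connectivity can be maintained under edge modifications from a logically defined initialization \cite{GS12}. We show that node failures behave differently. In \emph{connectivity under node failures}, the input is an undirected $s$-$t$-graph and a unary relation $X$. A modification inserts a node into $X$. The query asks whether $s$ and $t$ are connected by a path that avoids $X$.

\begin{proposition}
No counting program with a stratified initialization maintains
\begin{enumerate}
\item[(a)] whether $s$ and $t$ lie in the same strongly connected component of a directed graph, or
\item[(b)] connectivity under node failures.
\end{enumerate}
\end{proposition}

\begin{proof}
The graph $G$ in the proof of Theorem~\ref{thm:main} is symmetric. Hence $s$ and $t$ are strongly connected in $K-F$, while $s$ and $t'$ are not. This gives (a), as in Corollary~\ref{cor:main}.

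For (b), start from the symmetric closure of $K$, with $X$ empty. Replacing $E(x,y)$ by $E(x,y)\vee E(y,x)$ and $X(x)$ by false increases neither the number of strata, nor the width, nor the rank of a formula. The claim in the proof of Theorem~\ref{thm:main} therefore applies, with any fixed nodes as parameters.

It remains to find a set of fixed nodes, independent of $G$, that can take the role of $F$. We follow the induction in Theorem~\ref{thm:hiding}. For $j=0$ we take the empty set. If $Y_0$ is the set for $\Delta_0$, then the set for $\Delta$ is
\[
Y=\{\nin(a),\nout(a)\mid a\in Y_0\cup H\}.
\]
Ignore the directions of all edges. A wire is attached to the rest of the graph only at its two ends, and it joins them exactly if its pair lies in $E^+$. So for nodes $a,b$ of $\Delta_0(G)-Y_0$, the nodes $\nin(a)$ and $\nin(b)$ are connected in $\Delta(G)-Y$ if and only if $a$ and $b$ are connected in $\Delta_0(G)-Y_0$. By induction, $s$ is connected to $t$ but not to $t'$ in $K-Y$. If the updates have rank at most $c$, choose $r>c|Y|$ and insert the nodes of $Y$ into $X$. The program then gives the same answer for $t$ and for $t'$.
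\end{proof}

\section{Invariant Initialization}\label{sec:invariant}

An initialization is \emph{invariant} if it commutes with isomorphisms. Every stratified initialization is invariant, and for quantifier-free updates invariance alone yields a lower bound \cite{ZS15}. For counting programs it does not. The program below relies on the known technique of maintaining weighted path counts \cite{Hesse03,Sankowski04}. We add the observation that it is enough to store their order.

\begin{proposition}\label{prop:invariant}
\stReach{} is maintained by a counting program with an invariant initialization that has, besides $Q$, a single auxiliary relation, of arity four.
\end{proposition}

\begin{proof}
Let $A$ be the adjacency matrix of a graph with $n$ nodes, let $\lambda=1/(n+1)$, and let $M=(I-\lambda A)^{-1}=\sum_{i\ge0}\lambda^iA^i$. Then $M(x,y)>0$ if and only if $y$ is reachable from $x$. The program stores the invariant relation
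\[
P=\{(x,y,x',y')\mid M(x,y)\le M(x',y')\}.
\]

We first recover $M$ from $P$. Let $\iota(x,y)$ be the number of pairs whose value is at most $M(x,y)$. Two pairs get the same number exactly if they have the same value. Take an unknown $Z_i$ for every number $i$ that occurs, and for every pair $(x,y)$ the equation
\[
Z_{\iota(x,y)}-\lambda\sum_{z\,:\,E(x,z)}Z_{\iota(z,y)}=I(x,y).
\]
The values of $M$ solve this system. Every solution yields an inverse of $I-\lambda A$, so the solution is unique.

The statement $\iota(x,y)=i$ is a counting formula of rank $2$. Hence the statement that $(x,y)$ contributes a given equation has rank $3$. The statement that $n$ has a given value and that the system is a given set of equations has rank $5$. Take the disjunction over all systems and all $i$ for which the solution has $Z_i=\mu$. This defines $M(x,y)=\mu$ with rank $5$, for every rational $\mu$.

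If the entry $A(a,b)$ changes by $\varepsilon\in\{-1,0,1\}$, then by the Sherman--Morrison formula the new matrix is
\[
M'(x,y)=M(x,y)+\frac{\varepsilon\lambda\,M(x,a)\,M(b,y)}{1-\varepsilon\lambda\,M(b,a)}.
\]
The denominator is not zero, because $I-\lambda A$ is invertible before and after the change. So the new relations $P$ and $Q$ are Boolean combinations of formulas of rank at most $5$.
\end{proof}

These update formulas are infinitary, so the proposition is not an upper bound for \DynFO. It shows that a first-order lower bound for all invariant initializations cannot come from an argument that applies equally to counting formulas, as ours does.

\section{Future Work}

The main remaining question is whether first-order updates can maintain Reachability from an initialization in least fixed-point logic, or from some invariant initialization. Our construction uses one level of hubs for each stratum. It gives no bound when negation and recursion may alternate arbitrarily often.

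The hard graphs have nodes of large degree and are not planar. It would be interesting to know whether stratified views suffice for graphs of bounded degree or for planar graphs, as they do for acyclic graphs.

Finally, our number of deletions is exponential in the number of strata. We do not know the least number of deletions that defeats every initialization with $j$ strata and width $v$.

\end{document}
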